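\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cU}{\mathcal U}

\begin{document}

\begin{center}
{\Large Memory effects in mesoscopic transport under a continuous bias}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantum dot is attached to two semi-infinite leads, and a bias is switched on adiabatically, starting from equilibrium. We compute the final state when the bias is continuous and drives the bound state into the continuous spectrum through a threshold resonance. The final bound state is then occupied according to the equilibrium distribution at the band edge from which it emerged. This was known for biases which jump over the critical values, and the continuous case was left open by Cornean, Jensen and Nenciu. No transversality is needed. If the eigenvalue only touches the band, a fraction of its initial occupation is remembered. For contacts of power type we prove that this fraction is a product of explicit factors, one for each contact.
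\end{abstract}

\section{Introduction and the main results}

When a bias is slowly applied to a non-interacting sample connected to leads, the steady current forgets how the bias was switched on. The occupation of a bound state need not. An eigenvalue which avoids the continuous spectrum keeps its initial occupation \cite{CDP}. Cornean, Jensen and Nenciu \cite{CJN} studied a dot whose eigenvalue enters the band of one lead and later comes out again. They let the bias jump by $2\delta$ across each critical value, took the adiabatic limit, and then sent $\delta$ to zero. The final occupation turned out to be the equilibrium distribution at the band edge. They posed the opposite order of limits, that is, the case of a continuous bias, as an open problem.

The difficulty is that the particle leaves the dot with a velocity which vanishes in the adiabatic limit, so it might be recaptured. The same issue arises in adiabatic pair creation, treated with a jump in \cite{N} and without one in \cite{PD}. For a weakly coupled Wigner--Weisskopf atom, the survival probability under smooth switching was shown to vanish in \cite{CJKN}. In \cite{PD,CJKN} the critical Hamiltonian has an eigenvalue at the threshold. The case of a threshold resonance, which is the one met here, is listed as open in \cite{CJKN}. Fedotov \cite{F} described the absorption of eigenvalues in a particular one-dimensional model.

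An eigenvalue which only touches the threshold has been studied in the physics literature. For a zero-range well and a quadratic contact, about $38\%$ of the bound state survives \cite{D,SP1}. Sokolovski and Pons \cite{SP2} argued by scaling that the zero-range model describes contacts of any order, and solved it numerically. Azizi \cite{A} recently obtained explicit recapture probabilities by means of the Mellin transform.

In this paper we solve the problem of \cite{CJN}, for a class of biases which includes all absolutely continuous, piecewise monotone ones. We also determine the limit for any finite number of contacts of power type.

\subsection{The setting and notation}

We write the model of \cite{CJN} on $\mathcal H=\ell^2(\mathbf Z)$, with basis $\{\delta_n\}$. The site $0$ is the dot, the sites $n\ge1$ form the biased lead, and the sites $n\le-1$ form the other lead. Let $\Pi$ be the projection on the biased lead, $W=1-\Pi$, and $\mathcal H_L=\{\delta_0\}^\perp$. Let $h_L$ be the nearest neighbor hopping with amplitude $1$ inside each lead. For $v\ge0$ put
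\[
h(v)=E_0|\delta_0\rangle\langle\delta_0|+h_L+v\Pi+h_T,\qquad
h_T=\tau\sum_\pm\bigl(|\delta_{\pm1}\rangle\langle\delta_0|+|\delta_0\rangle\langle\delta_{\pm1}|\bigr),
\]
where $E_0\ge10$ and $0<\tau\le1$. The sign of $\tau$ is immaterial.

The continuous spectrum of $h(v)$ is $[-2,2]\cup[v-2,v+2]$. There are two \emph{critical values} $v_{c,1}<v_{c,2}$. For $v<v_{c,1}$ there is one eigenvalue $\lambda(v)>v+2$, for $v>v_{c,2}$ there is one eigenvalue $\lambda(v)\in(2,v-2)$, and otherwise there is none. We denote by $\psi(v)$ a real normalized eigenvector and by $P(v)$ its projection. Both are set to zero if there is no eigenvalue. The wave operator
\[
\Omega(v)=\slim_{t\to-\infty}e^{ith(v)}e^{-it(h_L+v\Pi)}:\ \mathcal H_L\to\mathcal H
\]
is an isometry onto the range of $P^\perp(v)=1-P(v)$.

The bias is a function $v(s)$ of the slow time $s\in[-1,0]$, extended by constants outside this interval. A time is called critical if $v(s)$ is a critical value. Let $Z$ be the set of critical times.

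\begin{assumption}
The function $v:[-1,0]\to[0,\infty)$ is absolutely continuous, $v(-1)=0$, and $v(0)\notin[v_{c,1},v_{c,2}]$. The set $Z$ is the union of finitely many intervals and a set whose $3/4$-dimensional Hausdorff measure is zero.
\end{assumption}

The last condition holds if $Z$ is countable, and also if $v$ is piecewise monotone. A subscript $s$ means evaluation at $v(s)$, as in $\psi_s$ and $P_s$. We also write $\psi_{\rm i}=\psi(0)$, $\lambda_{\rm i}=\lambda(0)$, $\psi_{\rm f}=\psi(v(0))$ and $\Omega_{\rm f}=\Omega(v(0))$. Scalar products are antilinear in the first argument. Unless stated otherwise, limits and $o(1)$ refer to $\eta\searrow0$, and to the norm in the case of vectors.

\subsection{The results}

Let $U(s,s')$ solve $i\eta\,\partial_sU(s,s')=h(v(s))U(s,s')$ with $U(s',s')=1$. The initial state is $f(h(0))$, where $f$ is a bounded real Borel function such that the limits $f(2-0)$ and $f(-2+0)$ exist. Zero temperature is therefore allowed. The final state and the survival probability are
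\[
\rho_\eta=U(0,-1)f(h(0))U(0,-1)^*,\qquad p_\eta=|\ip{\psi_{\rm f}}{U(0,-1)\psi_{\rm i}}|^2 .
\]
Put $f_*=f(2-0)$ if $v(0)<v_{c,1}$, and $f_*=f(-2+0)$ if $v(0)>v_{c,2}$.

\begin{theorem}\label{main}
Let $v$ satisfy the Assumption, and let $A$ be trace class.

\noindent{\rm(i)} We have
\[
\Tr\{\rho_\eta A\}=\Tr\{\Omega_{\rm f}f(h_L)\Omega_{\rm f}^*A\}
+\ip{\psi_{\rm f}}{A\psi_{\rm f}}\bigl[p_\eta f(\lambda_{\rm i})+(1-p_\eta)f_*\bigr]+o(1).
\]
{\rm(ii)} If $v\ge v_{c,1}$ on some interval of positive length, then $p_\eta\to0$. Hence
\begin{equation}\label{limit}
\lim_{\eta\searrow0}\Tr\{\rho_\eta A\}=\Tr\{\Omega_{\rm f}f(h_L)\Omega_{\rm f}^*A\}+f_*\ip{\psi_{\rm f}}{A\psi_{\rm f}} .
\end{equation}
\end{theorem}

\begin{remark}
For fixed $\eta$ the propagator is norm continuous in $v\in L^1$. Closing the jumps of \cite{CJN} first thus leads to a continuous bias, and \eqref{limit} shows that the values $f(\pm2)$ of \cite[Proposition 1.3]{CJN} are also obtained in the reversed order of limits. The first term of \eqref{limit} is the one found in \cite{CJN}, and we obtain it by their argument.
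\end{remark}

The second result concerns biases which reach $v_{c,1}$ and turn back at once. We call $s_*\in Z$ a \emph{contact} if the functions $\mu_\pm(t)=v_{c,1}-v(s_*\pm t)$ are $C^2$ for small $t>0$ and, for some $\nu_\pm,a_\pm>0$,
\begin{equation}\label{contact}
t^{-\nu_\pm}\mu_\pm(t)\to a_\pm,\qquad \mu_\pm^{(j)}(t)=O(t^{\nu_\pm-j})\quad(j=1,2),\qquad t\searrow0 .
\end{equation}

\begin{theorem}\label{touch}
Suppose in addition to the Assumption that $Z$ consists of finitely many contacts. Then $p_\eta$ converges to a product with one factor for each contact. The factor is $0$ if $\nu_+\ne\nu_-$. If $\nu_+=\nu_-=\nu$ and $r=a_+/a_-$, it is
\begin{equation}\label{pformula}
p(\nu,r)=\exp\Bigl(-\int_0^\infty\frac{\cosh(2\nu t)-\cos(\frac2\pi t\log r)}{t\,\sinh((2\nu+1)t)\,\cosh t}\,dt\Bigr)\in(0,1).
\end{equation}
\end{theorem}

\begin{remark}
We have $p(1,1)=16/27$ and $p(2,1)=(3-\sqrt5)/2$, which is the $38\%$ of \cite{D,SP1}. Thus after $N$ non-degenerate smooth contacts the final occupation is
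\[
f(2-0)+\Bigl(\frac{3-\sqrt5}{2}\Bigr)^N\bigl(f(\lambda_{\rm i})-f(2-0)\bigr).
\]
Together the two theorems give the adiabatic limit for every continuous, piecewise real analytic bias with admissible end values. We do not prove rates of convergence, nor do we claim that $p_\eta$ converges when $v$ touches $v_{c,1}$ to infinite order at a single time.
\end{remark}

\subsection{The contents of the paper}

Section \ref{spec} collects the spectral facts we need.

In Section \ref{sec3} we prove Theorem \ref{main}. The main step is Proposition \ref{escape}: whatever leaves the bound state moves freely in the lead from then on, regardless of the later bias. As in the method of Enss \cite{E}, we use that incoming and outgoing waves are almost orthogonal. This fails within a distance $O(\eta)$ from the threshold, and a separate weak limit argument shows that these energies carry no mass. No dispersive estimate near a critical value is needed.

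In Section \ref{sec4} we prove Theorem \ref{touch}. The scaling and the time reversal identity used there appear in \cite{SP2}. The route from an integral equation through a Mellin recurrence to a bilinear overlap appears in \cite{A}, and we claim no priority for it. See also \cite{JSW} for related fractional equations. What we add is a proof, for every $\nu>0$, that this calculation gives the adiabatic limit of the dot, and that successive contacts do not interfere.

\section{Spectral analysis of $h(v)$}\label{spec}

\subsection{The point spectrum}

For $z\notin[-2,2]$ let $\zeta_1(z)$ be the root of $\zeta+\zeta^{-1}=z$ in the unit disc, and put $\zeta_1(\pm2)=\pm1$. By the Feshbach formula \cite[Section 2]{CJN}, the eigenvalues outside the bands are simple and are the zeros of
\[
G(x;v)=E_0-x+\tau^2\{\zeta_1(x-v)+\zeta_1(x)\}.
\]
This function decreases strictly in $x$ on each gap, and it is positive there for $x\le2$. The functions $G(v+2;v)$, $v\ge0$, and $G(v-2;v)$, $v\ge4$, decrease strictly in $v$. Their zeros are $v_{c,1}\in(E_0-2,E_0)$ and $v_{c,2}\in(E_0+1,E_0+2)$. This gives the discrete spectrum described above, for all $0<\tau\le1$.

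An eigenvector with energy in the closed band of a lead vanishes on that lead, hence everywhere. So there are no other eigenvalues. Since $\im G(x+i0;v)\ne0$ inside the bands, there is no singular continuous spectrum. The stated property of $\Omega(v)$ then follows from the Kato--Rosenblum theorem.

\subsection{Behavior near the thresholds}

Fix either $\sigma=1$, $v_c=v_{c,1}$, or $\sigma=-1$, $v_c=v_{c,2}$. If $\sigma=1$ let $K(v)=v+2-h(v)$. If $\sigma=-1$ let $K(v)$ be $h(v)-v+2$ conjugated by $(-1)^n$. In both cases $K(v)$ has the off-diagonal entries of $-h(v)$. Its diagonal is $2$ for $n\ge1$, $2+\sigma(v-E_0)$ for $n=0$, and $2+\sigma v$ for $n\le-1$. Thus $K'(v)=\sigma W$, and $K_D=\Pi K(v)\Pi$ is the Dirichlet Laplacian of the lead, with spectrum $[0,4]$.

A scalar phase, followed by complex conjugation if $\sigma=1$ and by multiplication with $(-1)^n$ if $\sigma=-1$, transforms the Schr\"odinger equation into
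\begin{equation}\label{Keq}
i\eta\,\dot\chi(s)=K_s\chi(s).
\end{equation}
We denote its propagator by $\cU(s,s')$ and put $\cU_D(s)=e^{-isK_D/\eta}$. We keep the names $\psi$ and $P$ for the eigenvector and the eigenprojection of $K$.

For $(v,z)$ near $(v_c,0)$ put $\zeta=\zeta_1(2+\sigma v-z)$. Define $y(v,z)\in\Ran W$ and a number $m(v,z)$ by
\[
y_0=\tau^{-1},\quad y_{-n}=\zeta^n\ \ (n\ge1),\qquad m(v,z)=\tau^{-2}\bigl(2+\sigma(v-E_0)-z\bigr)-\zeta .
\]
Both are analytic. Suppose that $2a_n-a_{n+1}-a_{n-1}=za_n$ for $n\ge1$. The sequence equal to $a_n$ for $n\ge1$ and to $a_0y(v,z)$ for $n\le0$ solves $K(v)\phi=z\phi$ if and only if
\begin{equation}\label{match}
a_1=m(v,z)a_0 .
\end{equation}
The equation defining $v_c$ reads $m(v_c,0)=1$, and $\partial_vm=\sigma\|y\|^2$ for real $z$. Write $y_c=y(v_c,0)$ and $c_0=\|y_c\|^2$.

Take $a_n=e^{-\kappa n}$ and $z=2-2\cosh\kappa$. By the implicit function theorem, \eqref{match} has an analytic solution
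\[
\kappa(v)=c_0\sigma(v_c-v)+O((v-v_c)^2).
\]
For $\kappa>0$ this gives the eigenvalue $e(v)=2-2\cosh\kappa$ of $K(v)$. The unnormalized eigenvector has norm comparable to $\kappa^{-1/2}$, and its $j$-th derivative is $O(\kappa^{-j-1/2})$. Hence
\begin{equation}\label{eig}
-e(v)\asymp|v-v_c|^2,\qquad |e'(v)|\le C|v-v_c|,\qquad\|\psi^{(j)}(v)\|\le C|v-v_c|^{-j}\quad(j=1,2).
\end{equation}
We fix a small compact interval $V\subset(7,\infty)$ around $v_c$ on which all this holds and $e(v)\ge-1$. The intervals for the two values of $\sigma$ are taken disjoint.

\begin{lemma}\label{low}
Let $\xi_\eta$ be a bounded family of vectors.

\noindent{\rm(i)} If $v\in V$ and $K(v)\xi_\eta\to0$, then $W\xi_\eta\to0$ and $K_D\Pi\xi_\eta\to0$.

\noindent{\rm(ii)} If $\xi_\eta\in\Ran\Pi$ and $K_D\xi_\eta\to0$, then $\xi_\eta\to0$ weakly and $K(v)\xi_\eta\to0$ for every $v$.
\end{lemma}

\begin{proof}
Zero is not an eigenvalue of $K(v)$, nor of $K_D$ on $\Ran\Pi$. So in both cases $\xi_\eta\to0$ weakly, and the finite rank terms involving the dot tend to zero in norm. For (i) it remains to note that the block of $K(v)$ on $n\le-1$ is invertible.
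\end{proof}

\begin{lemma}\label{forms}
Let $\sigma=1$ and $K_c=K(v_c)$. Then $K_c\ge0$, and there are $C,\epsilon_0>0$ such that $WK_cW\ge C^{-1}W$ and
\begin{gather}
\epsilon W\le K(v)+C\epsilon^2\qquad\text{if }\ 0\le v_c-v\le\epsilon\le\epsilon_0,\label{trace}\\
\ip{\phi}{K_c\phi}=\sum_{n\ge1}|\phi_{n+1}-\phi_n|^2+\ip{W\phi-\phi_1y_c}{K_c(W\phi-\phi_1y_c)} .\label{form}
\end{gather}
\end{lemma}

\begin{proof}
We have $K_c\ge0$ since $h(v_c)$ has no spectrum above $v_c+2$. By \eqref{eig}, $K_c-2\epsilon W=K(v_c-2\epsilon)\ge-C\epsilon^2$, which implies \eqref{trace}. Expanding the right side of \eqref{form} with the help of $WK_cy_c=\tau\delta_0$ gives the left side. On $\Ran W$ the operator $WK_cW\ge0$ has essential spectrum $[v_c,v_c+4]$. A null vector would be a multiple of $y_c$, which is not a null vector.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Two propagation estimates}

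By Duhamel's formula and the uniform continuity of $v$,
\begin{equation}\label{freeze}
\|\cU(s+\eta t,s)-e^{-itK_s}\|\to0\quad\text{uniformly in $s$ and in bounded $t$.}
\end{equation}

\begin{lemma}\label{avg}
Let $I$ be a compact time interval. Let $A(\cdot)$ be a norm $C^1$ family on $v(I)$ such that $[A,K]=0$, $A'$ is compact, and $PA'P=0$. Then $\|\cU(s',s)A_s\,\cU(s,s')-A_{s'}\|\to0$ uniformly in $s,s'\in I$.
\end{lemma}

\begin{proof}
We may freeze the bias outside $I$. The difference equals $\int_{s'}^s\dot v(r)B(r)\,dr$, where $B(r)=\cU(s',r)A'_r\,\cU(r,s')$. Fix $T>0$. Translations are continuous in $L^1$, so replacing $B(r)$ by $T^{-1}\int_0^TB(r+\eta t)\,dt$ costs $o(1)$. By \eqref{freeze} the norm of the difference is at most
\[
\int_I|\dot v(r)|\,\Bigl\|\frac1T\int_0^Te^{itK_r}A'_re^{-itK_r}dt\Bigr\|\,dr+o(1).
\]
As $T\to\infty$ the time average tends in norm to $P_rA'_rP_r=0$. This is the RAGE theorem: for Hilbert--Schmidt operators it is the mean ergodic theorem, since a compact operator commuting with $K_r$ is a multiple of $P_r$, and it extends to compact operators by density. Dominated convergence finishes the proof.
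\end{proof}

If $I\cap Z=\emptyset$, the choice $A=P$ gives the usual adiabatic theorem. The next lemma says that on such an interval a slow particle sees the dot as a hard wall.

\begin{lemma}\label{wall}
Let $I$ be a compact interval with $v(I)\subset V\setminus\{v_c\}$. For $F\in\Ran\Pi$, $s,s'\in I$ and all $\eta>0$,
\[
\|\cU(s,s')F-\cU_D(s-s')F\|\le C_I\|K_D^{1/2}F\| .
\]
\end{lemma}

\begin{proof}
Write $F_n=\int_0^\pi\hat F(k)\sin(kn)\,dk$ and $z=2-2\cos k$, so that $\|k\hat F\|_2\asymp\|K_D^{1/2}F\|$. For fixed $k_0>0$, the part of $F$ with $k\ge k_0$ has norm at most $C\|K_D^{1/2}F\|$. We may therefore assume that $\hat F$ is supported in $[0,k_0]$.

By \eqref{match}, the choice
\[
a_n=\sin(kn)+d\,e^{ikn},\qquad d=\frac{\sin k}{m(v,z)-e^{ik}},
\]
gives a solution $\phi(v,k)$ of $K(v)\phi=z\phi$. Since $m(v,0)\ne1$ on $v(I)$, we have $|d|+|\partial_vd|\le Ck$ if $k_0$ is small. Put
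\[
\Phi(s)=\int\hat F(k)e^{-i(s-s')z/\eta}\phi(v(s),k)\,dk .
\]
Bessel's inequality for $n\ge1$ and the Cauchy--Schwarz inequality for $n\le0$ give
\[
\|\Phi(s)-\cU_D(s-s')F\|\le C\|k\hat F\|_2,\qquad\|i\eta\dot\Phi-K_s\Phi\|\le C\eta|\dot v(s)|\,\|k\hat F\|_2 .
\]
Now apply Duhamel's formula.
\end{proof}

\subsection{The released wave is not recaptured}

\begin{proposition}\label{escape}
Let $s_0<s_1$ be non-critical times with $v([s_0,s_1])\subset V$ and $\psi_{s_0}\ne0$. Put $\chi(s)=\cU(s,s_0)\psi_{s_0}$.

\noindent{\rm(i)} We have $P^\perp_{s_1}\chi(s_1)=F_\eta+o(1)$, where $F_\eta\in\Ran\Pi$ and $K_DF_\eta\to0$. For every $s_2\ge s_1$, with no restriction on the values of the bias in $[s_1,s_2]$,
\[
\cU(s_2,s_1)F_\eta=\cU_D(s_2-s_1)F_\eta+o(1).
\]
{\rm(ii)} If $\sigma=1$ and $v=v_c$ on a subinterval of $[s_0,s_1]$ of positive length, then $P_{s_1}\chi(s_1)\to0$.
\end{proposition}

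The proof uses three lemmas. In them we continue $\chi$ to $[s_0,\infty)$ with the bias frozen at $v(s_1)$, and we put
\[
\chi^{\rm out}(s)=\Pi\chi(s)-\cU_D(s-s_0)\Pi\psi_{s_0}.
\]

\begin{lemma}\label{energy}
For every $s\ge s_0$ we have $K_sP_s^\perp\chi(s)\to0$.
\end{lemma}

\begin{proof}
For $v\in V$ the spectrum of $K(v)$ lies in the disjoint sets $[-1,4]$ and $\sigma v+[0,4]$. Let $g(x)=x^2$ on the first and $g=1$ on the second. With a contour around $[-1,4]$,
\[
\partial_vg(K)=\frac\sigma{2\pi i}\oint(z^2-1)(z-K)^{-1}W(z-K)^{-1}dz .
\]
Up to finite rank, the operator in the integrand is the squared resolvent of the block of $K$ on $n\le-1$, which is holomorphic inside the contour. So $\partial_vg(K)$ is compact.

By \eqref{eig}, $e^2P$ extended by zero is $C^1$ across $v_c$. Hence $A=g(K)P^\perp=g(K)-e^2P$ is $C^1$ on $V$ with compact derivative. Differentiating $AP=0$ gives $PA'P=0$. Lemma \ref{avg} now yields $\ip{\chi(s)}{A_s\chi(s)}\to0$, and $K^2P^\perp\le CA$.
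\end{proof}

For $b>0$ define $J_b:L^2(0,\infty)\to\Ran\Pi$ by
\[
(J_bG)_n=b^{-1/2}\int_{|x-bn|<b/2}G(x)\,dx,\qquad\text{and put}\quad G^b=J_bG+(J_bG)_1\,y_c .
\]
The adjoint $J_b^*$ maps $\Ran\Pi$ isometrically onto step functions and vanishes on $\Ran W$. As $b\to0$, $J_b^*J_b\to1$ strongly and $J_b^*\phi\to0$ weakly for each fixed $\phi$. For a Schwartz function $G$ on $\mathbf R$, Taylor's formula and $m(v_c,0)=1$ give
\begin{equation}\label{taylor}
b^{-2}K_DJ_bG=-J_bG''+o(1)\ \ \text{($G$ odd)},\qquad b^{-2}K(v_c)G^b=-(G'')^b+o(1)\ \ \text{($G$ even)},
\end{equation}
as $b\to0$, uniformly on bounded sets of the Schwartz space.

\begin{lemma}\label{null}
Let $b=\sqrt\eta$. For every $s\ge s_0$ we have $J_b^*\chi^{\rm out}(s)\to0$ weakly.
\end{lemma}

\begin{proof}
Below, $G(s)$ is a Schwartz solution of $i\partial_sG=-G''$ on $\mathbf R$. If it is odd, \eqref{taylor} and Duhamel's formula give
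\begin{equation}\label{free}
\cU_D(s-s')J_bG(s')=J_bG(s)+o(1).
\end{equation}
Hence $J_b^*\cU_D(s-s_0)\Pi\psi_{s_0}\to0$ weakly, and it suffices to treat $J_b^*\chi(s)$.

For $G\in C_c^\infty(0,\infty)$ and small $b$ we have $K_sJ_bG=K_DJ_bG$. So the derivative of $\ip{J_bG}{\chi(s)}$ is bounded by $\|G''\|+o(1)$. By the Arzel\`a--Ascoli theorem, every sequence $\eta\to0$ has a subsequence along which $J_b^*\chi(s)$ converges weakly for all $s$. The limit $w(s)$ satisfies $\|w(s)\|\le1$, $w(s_0)=0$, and
\begin{equation}\label{lip}
|\ip{G}{w(s)-w(s')}|\le|s-s'|\,\|G''\| .
\end{equation}
This bound extends to Schwartz functions vanishing near $0$. We must show that $w=0$.

Let $G$ be odd and $\ell=|s-s'|\le1$. Cut $G$ off smoothly on the scale $x\sim\ell^{1/2}$, so that it vanishes near $0$. Since $|G(x)|\le C|x|$, this changes $G$ by $O(\ell^{3/4})$ in norm, and the second derivative of the new function has norm $O(\ell^{-1/4})$. By \eqref{lip},
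\[
|\ip{G}{w(s)-w(s')}|\le C_G\,\ell^{3/4},
\]
where $C_G$ is a Schwartz seminorm. Thus for an odd solution the function $s\mapsto\ip{G(s)}{w(s)}$ is locally H\"older continuous with exponent $3/4$. By Lemma \ref{wall} and \eqref{free} it is locally constant outside $Z$. Consider an interval in which $Z$ has zero $3/4$-dimensional measure. The image of this interval is connected and has zero length, so the function is constant there.

On an interval where $v=v_c$, the second relation in \eqref{taylor} shows that $\ip{G(s)}{w(s)}$ is constant for even solutions. Both odd and even Schwartz functions are dense in $L^2(0,\infty)$. By the Assumption, $[s_0,\infty)$ is a finite union of intervals of these two kinds. Hence $w=0$.
\end{proof}

Fix $s_2\ge s_1$. We call a $C^1$ function $\phi:(-\infty,s_2]\to\Ran\Pi$ \emph{incoming} if $\|\phi(s)\|\le2$, $\phi(s_2)=0$, and $i\eta\dot\phi-K_D\phi$ is a bounded function times $\delta_1$.

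\begin{lemma}\label{orth}
Let $I\subset(s_0,s_1)$ be an open interval and $\theta\in C_c^\infty(I)$. Suppose that there are a self-adjoint operator $H\ge0$ and vectors $\Xi_\eta$ such that $P_s^\perp\chi(s)=e^{-isH/\eta}\Xi_\eta+o(1)$ for each $s\in I$. Then
\[
\int\theta(s)\ip{\phi(s)}{P_s^\perp\chi(s)}\,ds\to0,
\]
uniformly over all incoming $\phi$.
\end{lemma}

\begin{proof}
Put $X(s)=e^{-s}\chi^{\rm out}(s)$ and $Y(s)=e^s\phi(s)$, both extended by zero to $\mathbf R$. They are bounded in $L^1\cap L^\infty$, uniformly in $\eta$ and $\phi$. We write $\hat X(\omega)=\int e^{i\omega s}X(s)\,ds$. The integral to be estimated is the scalar product of $Y$ and $\theta e^{-s}P^\perp\chi$ in $L^2(\mathbf R;\mathcal H)$.

\emph{Step 1: restriction of the frequencies.} Choose $g\in C_c^\infty(-1,1)$ with $g(0)=1$, and write $g(\omega)=\int\check g(t)e^{i\omega t}dt$. For $T\ge1$ let
\[
X_T(s)=\int\check g(t)X(s-T\eta t)\,dt,\qquad\text{so that}\quad\hat X_T(\omega)=g(T\eta\omega)\hat X(\omega).
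\]
For fixed $T$ and $s\in I$, \eqref{freeze} gives
\[
e^sX_T(s)=\Pi g(TK_s)\chi(s)-g(TK_D)\,\cU_D(s-s_0)\Pi\psi_{s_0}+o(1).
\]
By Lemmas \ref{energy} and \ref{low}, $\Pi g(TK_s)P_s^\perp\chi(s)=P_s^\perp\chi(s)+o(1)$. The other terms are bounded by $\|g(TK_s)P_s\|+\|g(TK_D)\Pi\psi_{s_0}\|$. This does not depend on $\eta$ and vanishes as $T\to\infty$. By dominated convergence,
\[
\lim_{T\to\infty}\limsup_{\eta\searrow0}\|\theta(X_T-e^{-s}P^\perp\chi)\|_{L^2}=0 .
\]
Next, the Fourier transform of $\theta e^{-s}e^{-isH/\eta}\Xi_\eta$ is $\widehat{\theta e^{-s}}(\omega-H/\eta)\Xi_\eta$. Since $H\ge0$, its $L^2$ norm on $\omega\le-L$ vanishes as $L\to\infty$, uniformly in small $\eta$.

We may thus first discard the frequencies of $Y$ below $-L$, and then replace $e^{-s}P^\perp\chi$ by $X_T$. By Plancherel's theorem it remains to prove, for fixed $L$, that
\begin{equation}\label{double}
\int d\omega'\,|\hat\theta(\omega')|\int_{-L-\omega'\le\omega\le1/\eta}\bigl|\ip{\hat Y(\omega+\omega')}{\hat X(\omega)}\bigr|\,d\omega\to0 .
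\end{equation}
The inner integral is at most $\|\hat X\|_2\|\hat Y\|_2\le C$, so we may fix $\omega'$.

\emph{Step 2: the shape of $\hat X$ and $\hat Y$.} Both $\chi^{\rm out}$ and $\phi$ solve the free equation with a source at the site $1$, and $\chi^{\rm out}(s_0)=\phi(s_2)=0$. Therefore
\[
(K_D-\eta(\omega+i))\hat X(\omega)\in\mathbf C\delta_1,\qquad(K_D-\eta(\omega-i))\hat Y(\omega)\in\mathbf C\delta_1 .
\]
Let $\zeta_\omega=e^{ik}$ with $k=2\arcsin\bigl(\frac12\sqrt{\eta(\omega+i)}\bigr)$, and let $u_\omega$ be the normalized vector $(\zeta_\omega^n)_{n\ge1}$. Then $\hat X(\omega)$ is a multiple of $u_\omega$, and $\hat Y(\omega)$ is a multiple of its complex conjugate $\bar u_\omega$.

\emph{Step 3: large $\omega$.} For $1\le\omega\le2/\eta$ and small $\eta$ we have $C^{-1}\sqrt{\eta\omega}\le\re k\le2$ and $0<\im k\le C\sqrt{\eta/\omega}$. Hence for $2|\omega'|+2\le\omega\le1/\eta$,
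\[
|\ip{\bar u_{\omega+\omega'}}{u_\omega}|=\frac{(1-|\zeta_{\omega+\omega'}|^2)^{1/2}(1-|\zeta_\omega|^2)^{1/2}}{|1-\zeta_{\omega+\omega'}\zeta_\omega|}\le\frac C\omega .
\]
For large $\omega_0$, the region $\omega\ge\omega_0$ thus contributes at most $C/\omega_0$ to the inner integral in \eqref{double}.

\emph{Step 4: bounded $\omega$.} For fixed $\omega$, $J_{\sqrt\eta}^*u_\omega$ converges in $L^2$ to a multiple of $e^{i\sqrt{\omega+i}\,x}$. By Lemma \ref{null},
\[
\|\hat X(\omega)\|=|\ip{u_\omega}{\hat X(\omega)}|\le\int_{s_0}^\infty e^{-s}|\ip{u_\omega}{\chi^{\rm out}(s)}|\,ds\to0 .
\]
Since $\hat X$ and $\hat Y$ are uniformly bounded, the region $\omega\le\omega_0$ contributes $o(1)$. Letting $\omega_0\to\infty$ proves \eqref{double}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{escape}]
For any vector $\xi$ with $\|\xi\|\le1$, the function
\[
\phi(s)=\Pi\,\cU(s,s_2)\xi-\cU_D(s-s_2)\Pi\xi
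\]
is incoming. Here $\cU$ is formed with the actual bias.

(i) Put $F_\eta=\Pi P_{s_1}^\perp\chi(s_1)$. The first claim follows from Lemmas \ref{energy} and \ref{low}. Choose $I=(s_1-\delta,s_1)$ with no critical time in its closure. By Lemmas \ref{avg} and \ref{wall}, uniformly on $I$,
\[
P_s^\perp\chi(s)=\cU(s,s_1)F_\eta+o(1)=\cU_D(s-s_1)F_\eta+o(1).
\]
So Lemma \ref{orth} applies with $H=K_D$. For $s\in I$, uniformly in $\xi$,
\begin{align*}
&\ip{\xi}{\cU(s_2,s_1)F_\eta-\cU_D(s_2-s_1)F_\eta}\\
&\qquad=\ip{\cU(s,s_2)\xi}{\cU(s,s_1)F_\eta}-\ip{\cU_D(s-s_2)\Pi\xi}{\cU_D(s-s_1)F_\eta}
=\ip{\phi(s)}{P_s^\perp\chi(s)}+o(1).
\end{align*}
Integrate against a function $\theta$ with $\int\theta=1$, and take the supremum over $\xi$.

(ii) Let $v=v_c$ on $I$. There $P_s^\perp=1$, and Lemma \ref{orth} applies with $H=K_c$. Take $s_2=s_1$ and $\xi=\psi_{s_1}$. For $s\in I$, Lemmas \ref{energy} and \ref{low} show that $W\chi(s)\to0$, and that $\cU_D(s_1-s)\Pi\chi(s)\to0$ weakly. Hence
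\[
\ip{\psi_{s_1}}{\chi(s_1)}=\ip{\cU(s,s_1)\xi}{\chi(s)}=\ip{\phi(s)}{\chi(s)}+o(1),
\]
and we integrate against $\theta$ again.
\end{proof}

\subsection{End of the proof}

\subsubsection{The discrete term}

The following argument applies to the given bias and to its time reverse $v(-1-s)$. Choose $\sigma=1$ if the bias starts below $v_{c,1}$, and $\sigma=-1$ if it starts above $v_{c,2}$.

For each of the two intervals $V$, compactness shows that only finitely many components of $v^{-1}(\operatorname{int}V)$ meet $Z$. So there are non-critical times $-1=t_0<\dots<t_N=0$ such that on each $[t_{j-1},t_j]$ the bias is never critical or stays in one of the intervals $V$. Further non-critical times may be added. Put
\[
\alpha_j=\ip{\psi_{t_j}}{\cU(t_j,t_{j-1})\psi_{t_{j-1}}}.
\]
We follow the bound state through these intervals, and stop if $\psi_{t_j}=0$. Until then it stays on its initial branch, so only the critical value belonging to $\sigma$ is met. An interval without critical times releases a vector of norm $o(1)$, by Lemma \ref{avg}. Any other interval releases a vector to which Proposition \ref{escape}(i) applies with $s_2=0$. Adding these vectors we get
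\begin{equation}\label{global}
\cU(0,-1)\psi_{t_0}=\alpha_1\cdots\alpha_N\,\psi_{t_N}+F_\eta+o(1),\qquad F_\eta\in\Ran\Pi,\quad K_DF_\eta\to0 .
\end{equation}
Since $F_\eta\to0$ weakly, for the given bias this implies
\begin{equation}\label{product}
p_\eta=|\alpha_1\cdots\alpha_N|^2+o(1).
\end{equation}

If $v>v_{c,1}$ somewhere, we can choose a $t_j$ with $v(t_j)\in(v_{c,1},v_{c,2})$, and then $\alpha_j=0$. If $v\le v_{c,1}$ everywhere and $v=v_{c,1}$ on an interval, some $\alpha_j$ tends to zero by Proposition \ref{escape}(ii). This proves that $p_\eta\to0$ in case (ii) of the theorem.

Since $h(v)$ is real, backward evolution is the complex conjugate of forward evolution with the reversed bias. Apply \eqref{global} to the reversed bias, use Lemma \ref{low}(ii), and undo the transformation leading to \eqref{Keq}. We obtain
\[
U(-1,0)\psi_{\rm f}=\alpha_\eta\psi_{\rm i}+\tilde F_\eta+o(1),\qquad(h(0)-2\sigma)\tilde F_\eta\to0,
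\]
with $|\alpha_\eta|^2=p_\eta+o(1)$ and $\|\tilde F_\eta\|^2=1-p_\eta+o(1)$. The spectral measure of $\tilde F_\eta$ for $h(0)$ concentrates at $2\sigma$. It has no atom there, and near that point it is carried by $(-2,2)$. Thus $(f(h(0))-f_*)\tilde F_\eta\to0$, and
\begin{equation}\label{occ}
\ip{\psi_{\rm f}}{\rho_\eta\psi_{\rm f}}=p_\eta f(\lambda_{\rm i})+(1-p_\eta)f_*+o(1).
\end{equation}

\subsubsection{The continuous and mixed terms}

We recall the argument of \cite[Proposition 3.1]{CJN}. Let $U_0$ be the propagator of $h_L+v(s)\Pi$ on $\mathcal H_L$, and put
\[
\Omega_\eta=\slim_{s\to-\infty}U(0,s)U_0(s,0)=U(0,-1)\Omega(0)U_0(-1,0).
\]
Then $\rho_\eta\Omega_\eta=\Omega_\eta f(h_L)$. If $F$ is smooth and compactly supported in $(-2,2)$ in the spectral representation of $h_L$, then $\|h_TU_0(\eta t,0)F\|\le C(1+t^2)^{-1}$ uniformly in $\eta$. So
\[
\Omega_\eta F=F-i\int_{-\infty}^0U(0,\eta t)h_TU_0(\eta t,0)F\,dt\to\Omega_{\rm f}F
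\]
by dominated convergence. Hence $\rho_\eta\Omega_{\rm f}\to\Omega_{\rm f}f(h_L)$ strongly. It follows that the bounded self-adjoint family
\[
\rho_\eta-\Omega_{\rm f}f(h_L)\Omega_{\rm f}^*-\ip{\psi_{\rm f}}{\rho_\eta\psi_{\rm f}}P(v(0))
\]
tends weakly to zero. Together with \eqref{occ} this proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{touch}}\label{sec4}

Here $\sigma=1$. In \eqref{product} the intervals without critical times have $|\alpha_j|\to1$. It is therefore enough to compute the amplitude $\alpha$ of a short interval $[s_0,s_1]$ around one contact, which we move to $s=0$. We have
\begin{equation}\label{bilinear}
\alpha=\sum_n\chi_n^+\chi_n^-,\qquad\chi^-=\cU(0,s_0)\psi_{s_0},\quad\chi^+=\overline{\cU(0,s_1)\psi_{s_1}} .
\end{equation}
By time reversal, $\chi^+$ is obtained from $\mu_+$ in the same way as $\chi^-$ is from $\mu_-$. So we drop the signs and study $\chi(s)=\cU(s,s_0)\psi_{s_0}$ for $K_s=K_c-\mu(|s|)W$, $s\le0$. Put
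\[
\beta=\nu+\tfrac12,\qquad\gamma=\frac1{2\nu+1},\qquad b=(c_0a\eta^\nu)^\gamma .
\]
The answer involves the following quotient of double Gamma functions.

\begin{lemma}\label{special}
There is a holomorphic function $\Lambda$ without zeros on $\re z>0$, positive on the real axis, such that
\[
\Lambda(z+\beta)=\frac{\Gamma(z+\frac12)}{\Gamma(z)}\Lambda(z),\qquad\log|\Lambda(x+i\omega)|=-\frac{\pi\gamma}2|\omega|+O(\log(2+|\omega|)),
\]
locally uniformly in $x>0$.
\end{lemma}

\begin{proof}
Choose $\log\Lambda$ real on the real axis with
\[
(\log\Lambda)''(z)=\int_0^\infty\frac{te^{-zt}\,dt}{(1+e^{-t/2})(1-e^{-\beta t})} .
\]
Since $(\log\Gamma)''(z)=\int_0^\infty te^{-zt}(1-e^{-t})^{-1}dt$, the logarithms of the two sides of the functional equation differ by an affine function. Its slope is zero, as one sees by letting $z\to+\infty$. The constant is removed by adding a real multiple of $z$ to $\log\Lambda$.

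Two integrations by parts give $(\log\Lambda)''=\gamma/z+O(|z|^{-2})$ on each half plane $\re z\ge\epsilon$. Thus $(\log\Lambda)'=\gamma\log z+c+O(|z|^{-1})$ with $c$ real. Integrate this along vertical lines.
\end{proof}

\begin{proposition}\label{profile}
There is a unit vector $\Psi_\nu\in L^2(0,\infty)$ such that $\min_\vartheta\|\chi(0)-e^{i\vartheta}J_b\Psi_\nu\|\to0$. Its cosine transform $\tilde\Psi_\nu(k)=\int_0^\infty\cos(kx)\Psi_\nu(x)\,dx$ satisfies
\begin{equation}\label{mellin}
\int_0^\infty k^{-2z}\tilde\Psi_\nu(k)\,dk=\mathrm{const}\cdot e^{i\pi(1-\gamma)z/2}\,\Gamma(\tfrac12-z)\Lambda(z+\beta),\qquad-\beta<\re z<\tfrac12 .
\end{equation}
\end{proposition}

Formula \eqref{mellin} determines a unit vector up to a phase. It thus suffices to show that every sequence $\eta\to0$ has a subsequence along which $J_b^*\chi(0)$ converges in norm to a unit vector satisfying \eqref{mellin}. This is done in the next two subsections.

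\subsection{The scaling limit}

Let $R=(K-e)^{-1}P^\perp$ and write $\mu=v_c-v$. Then $\|R\|\le C\mu^{-2}$, and \eqref{trace} with $\epsilon=\mu$ gives $\|RWR\|\le C\mu^{-3}$. From
\[
R'=-R(W-e')R-P'R-RP'
\]
and \eqref{eig} we get $\|R\psi'\|\le C\mu^{-3}$ and $\|(R\psi')'\|\le C\mu^{-4}$. By \eqref{contact}, the vector $\xi(s)=\dot v\,R_s\psi'_s$ satisfies $\|\xi\|\le C|s|^{-2\nu-1}$ and $\|\dot\xi\|\le C|s|^{-2\nu-2}$. Since $\psi'\perp\psi$,
\[
(i\eta\partial_s-K_s+e_s)(\psi_s+i\eta\xi(s))=-\eta^2\dot\xi(s).
\]
Introduce the time $u\ge0$ by $s=-\eta u/b^2$. Duhamel's formula gives, for a real phase $\vartheta(s)$,
\begin{equation}\label{far}
\|\chi(s)-e^{i\vartheta(s)}\psi_s\|\le C\eta|s|^{-2\nu-1}=C'u^{-2\nu-1}.
\end{equation}
By the choice of $b$ we also have $c_0\mu/b\to u^\nu$, locally uniformly in $u\ge0$.

Fix an integer $M\ge1$, and let $\chi^M$ be the solution of \eqref{Keq} which equals $e^{i\vartheta}\psi$ at $u=M$. For $0\le u\le M$, both $\mu$ and its total variation are bounded by a number $\epsilon=C_Mb$. By \eqref{trace}, the quantity $\mathcal E=\ip{\chi^M}{(K_s+C\epsilon^2)\chi^M}$ satisfies
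\[
|\dot{\mathcal E}|=|\dot v|\,\|W\chi^M\|^2\le\epsilon^{-1}|\dot v|\,\mathcal E .
\]
Gronwall's inequality gives $\ip{\chi^M}{K_c\chi^M}\le2\mathcal E\le C_Mb^2$. By Lemma \ref{forms},
\begin{equation}\label{H1}
\sum_{n\ge1}|\chi^M_{n+1}-\chi^M_n|^2+\|W\chi^M-\chi_1^My_c\|^2\le C_Mb^2 .
\end{equation}

Let $w_\eta(u,\cdot)$ be the piecewise linear function with the values $b^{-1/2}\chi_n^M$ at $x=bn$, $n\ge1$, and constant on $[0,b]$. By \eqref{H1} it is bounded in $H^1(0,\infty)$ and differs from $J_b^*\chi^M$ by $o(1)$. Its norm tends to $1$, since $\|W\chi^M\|^2\le\mathcal E/\epsilon\to0$. At $u=M$ it tends to $\sqrt{2M^\nu}e^{-M^\nu x}$, up to a phase.

No mass escapes to infinity. Indeed, let $\Theta$ be a smooth step function vanishing near $0$. By \eqref{H1}, the $u$-derivative of $\sum_{n\ge1}\Theta(bn/L)|\chi_n^M|^2$ is bounded by $C_M/L$.

For a Schwartz function $G$ we have $-i\partial_u\ip{G^b}{\chi^M}=b^{-2}\ip{G^b}{K_s\chi^M}$. By \eqref{form} and \eqref{H1} this equals
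\[
\ip{G'}{w_\eta'}-u^\nu\,\overline{G(0)}\,w_\eta(u,0)+o(1),
\]
which is bounded. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of $w_\eta$ converges in $C([0,M];L^2)$ to a function $w^M$ which is bounded in $H^1$. The boundary values converge uniformly too, since $|w(0)|^2\le2\|w\|\|w'\|$. With $q^M(u)=w^M(u,0)$ we obtain
\begin{equation}\label{weak}
-i\partial_u\ip{G}{w^M}=\ip{G'}{(w^M)'}-u^\nu\,\overline{G(0)}\,q^M(u).
\end{equation}

Take a diagonal subsequence which works for all $M$. By \eqref{far}, $\|\chi-\chi^M\|\le CM^{-2\nu-1}$. Hence $w^M(u)$ converges in $L^2$ as $M\to\infty$, locally uniformly in $u$, and $J_b^*\chi(0)$ converges to the unit vector $\Psi=\lim_Mw^M(0)$.

\subsection{Identification of the limit}

Let $H_N$ be the Neumann Laplacian on the half line. Equation \eqref{weak} is equivalent to
\begin{equation}\label{duh}
w^M(u,x)=\bigl(e^{-i(M-u)H_N}w^M(M)\bigr)(x)+\frac{e^{i\pi/4}}{\sqrt\pi}\int_u^M\frac{e^{ix^2/4(t-u)}}{\sqrt{t-u}}\,t^\nu q^M(t)\,dt .
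\end{equation}
Since $\|w^M(M)\|_{L^1}=O(M^{-\nu/2})$, the first term is bounded by $CM^{-\nu/2}(M-u)^{-1/2}$.

To pass to the limit in $M$ we use the primitives $q_j^M(u)=\int_0^ut^jq^M(t)\,dt$ for $j=\nu$ and $j=0$. Integrate \eqref{weak} over $[0,u]$ with $G=e^{-x^2/u}$ and $G=xe^{-x^2/u}$, respectively. In both cases
\[
q_j^M(u)=i\ip{G}{w^M(u)-w^M(0)}-\int_0^u\ip{G''}{w^M(t)}\,dt .
\]
So the limits $q_j=\lim_Mq_j^M$ exist, and uniformly in $M$,
\begin{equation}\label{prim}
|q_\nu^M(u)|\le Cu^{1/4},\qquad|q_0^M(u)|\le Cu^{3/4}.
\end{equation}
Integration by parts shows that
\begin{equation}\label{parts}
q_\nu(u)=u^\nu q_0(u)-\nu\int_0^ut^{\nu-1}q_0(t)\,dt .
\end{equation}
Now put $x=0$ in \eqref{duh}, integrate in $u$, and integrate by parts in $t$. The boundary term is $O(M^{-1/4})$. By \eqref{prim} we may let $M\to\infty$, and we get
\begin{equation}\label{volt}
q_0(u)=\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^\infty\bigl(\mathbf 1_{t>u}(t-u)^{-1/2}-t^{-1/2}\bigr)q_\nu(t)\,dt .
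\end{equation}
Near zero, \eqref{prim} and \eqref{parts} give $q_\nu=O(u^{\nu+3/4})$. Splitting \eqref{volt} at $t=2u$ then gives $q_0=O(u)$, and hence $q_\nu=O(u^{\nu+1})$. Therefore
\[
Q(z)=(\nu+1-z)\int_0^\infty u^{z-\nu-2}q_\nu(u)\,du
\]
is holomorphic for $0<\re z<\beta+\frac14$, and is $O(|z|)$ on closed substrips.

For $0<\re z<\frac14$, \eqref{parts} and Fubini's theorem give $Q(z)=(1-z)\int_0^\infty u^{z-2}q_0(u)\,du$. Insert \eqref{volt} and use the absolutely convergent Beta integral
\[
\int_0^\infty u^{z-2}\bigl(\mathbf 1_{t>u}(t-u)^{-1/2}-t^{-1/2}\bigr)du=\frac{\sqrt\pi\,\Gamma(z-1)}{\Gamma(z-\frac12)}\,t^{z-3/2}.
\]
The result is
\[
Q(z)=e^{i\pi/4}\frac{\Gamma(z)}{\Gamma(z+\frac12)}\,Q(z+\beta),\qquad0<\re z<\tfrac14 .
\]
Thus $e^{i\pi\gamma z/2}Q(z)/\Lambda(z)$ extends to an entire function of period $\beta$. By Lemma \ref{special} it is $O(|z|^Ce^{\pi\gamma|\im z|})$ on the strip $\frac18\le\re z\le\beta+\frac18$. Since $\pi\gamma<2\pi/\beta$, only its zeroth Fourier coefficient can be non-zero. Hence
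\begin{equation}\label{Q}
Q(z)=\mathrm{const}\cdot e^{-i\pi\gamma z/2}\Lambda(z).
\end{equation}

It remains to recover $\Psi$. For $g\in C_c^\infty(0,\infty)$, the function $\varphi(t)=\int g(k)e^{-ik^2t}dk$ is a Schwartz function. Take the cosine transform of \eqref{duh} at $u=0$ and test it with $g(k/L)$. The first term vanishes as $M\to\infty$, and the second is $i\int_0^ML\varphi(L^2t)t^\nu q^M(t)\,dt$. Integrating by parts we find
\[
\int_0^\infty g(k/L)\tilde\Psi(k)\,dk=-i\int_0^\infty L^3\varphi'(L^2t)\,q_\nu(t)\,dt,\qquad L>0 .
\]
Multiply by $L^{-2z-1}$, with $0<\re z<\frac14$, and integrate over $L$. The right side converges absolutely and gives
\[
\frac i2Q(z+\beta)\int_0^\infty t^{-z-1/2}\varphi(t)\,dt=\mathcal M(z)\int_0^\infty k^{2z-1}g(k)\,dk,
\]
where $\mathcal M(z)=\frac i2e^{i\pi(z-1/2)/2}\,\Gamma(\frac12-z)Q(z+\beta)$.

By \eqref{Q}, $\mathcal M$ is the right side of \eqref{mellin}. It is holomorphic for $-\beta<\re z<\frac12$ and decays exponentially on vertical lines. So $\mathcal M(z)=\int_0^\infty k^{-2z}\Phi(k)\,dk$ in this strip, with absolute convergence, for some function $\Phi$. By the uniqueness of the Mellin transform in $L$, the functions $\Phi$ and $\tilde\Psi$ have the same integral against every $g$. Thus $\tilde\Psi=\Phi$, and Proposition \ref{profile} is proved.\qed

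\subsection{The survival amplitude}

By \eqref{bilinear} and Proposition \ref{profile},
\[
|\alpha|=\Bigl|\int_0^\infty\sqrt{b_+b_-}\,\Psi_{\nu_+}(b_+x)\Psi_{\nu_-}(b_-x)\,dx\Bigr|+o(1).
\]
If $\nu_+\ne\nu_-$, then $b_+/b_-$ tends to $0$ or $\infty$, and so $\alpha\to0$.

Let $\nu_+=\nu_-=\nu$, so that $b_+/b_-=r^\gamma$. For $z=\frac14+i\omega$ put
\[
B(\omega)=|\Gamma(\tfrac12-z)\Lambda(z+\beta)|^2,\qquad\mathcal F(\xi)=\int_{\mathbf R}B(\omega)e^{\xi\omega}d\omega .
\]
We apply Parseval's formula for the cosine and Mellin transforms, to the integral above and to $\|\Psi_\nu\|^2=1$. The bilinear integral pairs $z$ with $\frac12-z=\bar z$, and the dilation by $b$ multiplies \eqref{mellin} by $b^{-2i\omega}$. This gives
\begin{equation}\label{ratio}
\lim_{\eta\searrow0}|\alpha|=\frac{|\mathcal F(2i\gamma\log r)|}{\mathcal F(-\pi(1-\gamma))} .
\end{equation}

The integral $\mathcal F$ is of a type known for the quantum dilogarithm \cite{FKV}; we evaluate it directly. The function $D(z)=\pi\Lambda(z)\Lambda(\beta+\frac12-z)$ is holomorphic for $0<\re z<\beta+\frac12$. Up to powers it decays like $e^{-\pi\gamma|\im z|}$. The functional equation of $\Lambda$ and the reflection formula give, on $\re z=\frac14$,
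\[
D(z)=B(\omega)\cos\pi z,\qquad D(z+\beta)=B(\omega)\sin\pi z .
\]
Hence $\mathcal F$ is holomorphic for $|\re\xi|<\pi(1+\gamma)$ and bounded for $|\re\xi|\le\pi$. For $|\re\xi|<\pi\gamma$, a shift of the contour gives
\[
\int D(z+\beta)e^{\xi\omega}d\omega=e^{i\beta\xi}\int D(z)e^{\xi\omega}d\omega .
\]
Writing $\cos\pi z$ and $\sin\pi z$ in terms of $e^{\pm\pi\omega}$, we obtain
\begin{equation}\label{Feq}
\mathcal F(\xi+\pi)=\tan\bigl(\tfrac\pi4+\tfrac{\beta\xi}2\bigr)\,\mathcal F(\xi-\pi).
\end{equation}

The function
\[
\mathcal F_0(\xi)=\exp\int_0^\infty\frac{\cosh(\xi t/\pi)-1}{2t\,\sinh t\,\cosh\gamma t}\,dt
\]
is holomorphic and without zeros for $|\re\xi|<\pi(1+\gamma)$. It also satisfies \eqref{Feq}, because
\[
\int_0^\infty\frac{\sinh(\xi t/\pi)}{t\cosh\gamma t}\,dt=\log\tan\bigl(\tfrac\pi4+\tfrac{\beta\xi}2\bigr).
\]
Indeed, both sides vanish at $\xi=0$ and have the derivative $\beta/\cos\beta\xi$. For $|\re\xi|\le\pi$, the inequality $\coth t\le t^{-1}+t/3$ yields
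\[
\log|\mathcal F_0(\xi)|\ge-\int_0^\infty\frac{(1-\cos(t\im\xi/\pi))\coth t}{2t\cosh\gamma t}\,dt\ge-\tfrac14|\im\xi|-C .
\]
So $\mathcal F/\mathcal F_0$ extends to an entire function of period $2\pi$ which is $O(e^{|\im\xi|/4})$. It is therefore constant. Squaring \eqref{ratio} and substituting $(2\nu+1)t$ for $t$ gives \eqref{pformula}. This proves Theorem \ref{touch}.\qed

\begin{remark}
For $\nu=r=1$ the integrand in \eqref{pformula} is $(3\coth3t-4\coth2t+\coth t)/t$, and Frullani's formula gives the integral $\log(27/16)$. For $\nu=2$, $r=1$ the integrand is $2(\cosh3t-\cosh t)/(t\sinh5t)$, with integral $2\log(\cos\frac\pi{10}/\cos\frac{3\pi}{10})$. These give the two values quoted in the introduction.
\end{remark}

\end{document}
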